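# A parameterized space trichotomy for embedding rooted trees and comb-free structures

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $\mathcal A$ be a decidable class of structures over a fixed finite relational vocabulary. The problem $p\text{-EMB}(\mathcal A)$ asks, given $\mathbf A\in\mathcal A$ and a structure $\mathbf B$, whether there is an injective homomorphism $\mathbf A\to\mathbf B$. The parameter is $|A|$.

The class para-L is deterministic space $f(k)+O(\log n)$, where $k$ is the parameter and $f$ is computable. All reductions are many-one reductions within this bound. We use the classes para-L $\subseteq$ PATH $\subseteq$ TREE of [1, 4]. Graph terminology for $\mathbf A$ refers to its Gaifman graph $G$.

### Previous results

Chen and Müller [1] showed that $p\text{-EMB}(\mathcal A)$ lies in para-L, PATH or TREE when $\mathcal A$ has bounded treedepth, pathwidth or treewidth, respectively. Bannach, Stockhusen and Tantau [5] added circuit upper bounds. Undirected paths are in para-L [3].

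The main theorem of Chen and Müller [2] concerns paths rooted at an endpoint. If their "unfoldability degree" is unbounded, the embedding problem is PATH-complete. Otherwise it Turing-reduces to the following problem.

> **LONGSHORT.** Given a graph, vertices $s,t$ and numbers $k<\ell$, with parameter $\ell$: is there a path of length $\ell$ starting at $s$, or an $s$–$t$ path of length exactly $k$?

They left the complexity of LONGSHORT open. They obtained a para-L versus PATH dichotomy only for rooted oriented paths. I know of no later work that closes this gap or extends the classification.

### New results

We put LONGSHORT in para-L and classify two much larger families.

- A *rooted tree structure* has a tree as its Gaifman graph and interprets a unary symbol *root* by a single vertex.
- The *$t$-comb* is a path on $t$ vertices with a leaf attached to each vertex. A class is *comb-free* if its Gaifman graphs exclude some fixed comb as a minor. This includes unrooted paths, cycles, wheels, subdivisions of a fixed graph and classes of bounded treedepth, with arbitrary relations.

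For $X\subseteq A$, let $\mathrm{tp}_X(x,y)$ be the set of relational atomic formulas in two variables, with parameters from $X$, that contain at least one variable and hold of $(x,y)$. For a path $t_0\dots t_L$ avoiding $X$, the *type* of edge $i$ is
$$\theta_i=\mathrm{tp}_X(t_i,t_{i+1})\ \ (i\text{ even}),\qquad \theta_i=\mathrm{tp}_X(t_{i+1},t_i)\ \ (i\text{ odd}).$$
Edge $i$ is *right-free* if $\theta_j\subseteq\theta_i$ for all $j>i$, and *left-free* if $\theta_j\subseteq\theta_i$ for all $j<i$. The *defect* of an induced path $C$ is the number of its edges that are neither, taking $X=A\setminus C$.

A *round* deletes at most one vertex from each component of a graph. The **fold depth** of $\mathbf A$ is the least $d$ such that some $d$ rounds leave only components that are paths of defect at most $d$. Defects are computed in $\mathbf A$.

**Theorem 1.** Let $\mathcal A$ be a decidable class that is comb-free or consists of rooted tree structures. Then $p\text{-EMB}(\mathcal A)$ is

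1. in para-L if $\mathcal A$ has bounded fold depth;
2. PATH-complete if $\mathcal A$ has unbounded fold depth and bounded pathwidth;
3. TREE-complete if $\mathcal A$ has unbounded pathwidth.

**Theorem 2.** For a decidable class of path structures, rooted or not, the embedding problem is in para-L if the defect is bounded, and PATH-complete otherwise. For the rooted paths of [2], bounded defect is equivalent to bounded unfoldability degree.

Theorem 2 removes both the oracle and the root from the main theorem of [2]. It also proves the conjecture in [2] that rooted undirected paths prolonged by alternating paths are in para-L, since these have defect zero.

The algorithms rest on the following result.

**Theorem 3.** Given $k$, a vertex-coloured graph of treedepth at most $k$ and a monadic second-order (MSO) sentence $\varphi$, one can evaluate $\varphi$ in space $f(k,|\varphi|)+O(\log n)$. Moreover, LONGSHORT is in para-L.

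Bannach and Tantau [6] solved this model-checking problem by unbounded fan-in circuits of parameter-dependent depth. That yields space $f(k,|\varphi|)\cdot\log n$.

## 2. Tools

**Connectivity.** Undirected connectivity is in logarithmic space [7].

**Colour coding** ([8]; [9, p. 349]). For every $m$ and finite set $\Gamma$ there is an *$m$-universal* family of maps $[n]\to\Gamma$: every partial map with at most $m$ arguments extends to a member. Members have descriptions of $f(m,|\Gamma|)+O(\log\log n)$ bits, and can be enumerated and evaluated in space $f(m,|\Gamma|)+O(\log n)$. For large $n$ one takes the maps $x\mapsto\gamma((qx\bmod p)\bmod m^2)$ with $q<p<m^2\log n$ and $\gamma$ arbitrary.

**Complete problems.** Let $S$ be a rooted tree. An *$S$-system* consists of a set $D_x$ for each node $x$, and a relation $E_x\subseteq D_{\mathrm{parent}(x)}\times D_x$ for each non-root node. A *solution* chooses a value in each $D_x$ so that all relations hold. With parameter $|S|$, solvability is PATH-complete for paths $S$ and TREE-complete for complete binary trees $S$. These are the coloured homomorphism problems classified in [1].

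**Lifts.** Let $H$ be a graph with a graph homomorphism $\pi:H\to G$. A vertex $y$ of $H$ lies *over* $\pi(y)$. The *lift* $\mathbf B$ has universe $V(H)$. A tuple belongs to $R^{\mathbf B}$ if its entries are pairwise equal or adjacent and its projection belongs to $R^{\mathbf A}$. This abstracts the construction in [2]. Two properties are immediate.

- Every graph homomorphism $h:G\to H$ with $\pi h=\mathrm{id}$ is an embedding $\mathbf A\to\mathbf B$.
- Every embedding $h:\mathbf A\to\mathbf B$ is an injective graph homomorphism $G\to H$, and $\pi h$ is an endomorphism of both $\mathbf A$ and $G$.

Each of our reductions first finds a suitable $\mathbf A\in\mathcal A$ by a search that depends only on the parameter. It then outputs a lift, using logarithmic additional space.

## 3. Proof of Theorem 3

Storing a depth-first search stack of $d$ vertices takes $d\log n$ bits. We instead store $d$ short colourings from which the stack can be recomputed.

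**Lemma 4.** Given $d$ and a connected graph $F$ on $[n]$ with no path on $d$ vertices, a depth-first search tree of $F$ is computable in space $f(d)+O(\log n)$.

*Proof.* For a target vertex $v$, put $x_0=1$. While $x_i\ne v$, let $x_{i+1}$ be the least neighbour of $x_i$ in the component of $F-\{x_0,\dots,x_i\}$ that contains $v$. These sequences are the root paths of the lexicographically first depth-first search tree. It suffices to compute the sequence for a given $v$.

Let $\chi$ range over a $d$-universal family of maps $[n]\to\{0,1\}$. Define $\mathrm{next}(x,\chi)$ to be the least neighbour of $x$ that is connected to $v$ in $F[\chi^{-1}(1)]$, or $\infty$ if there is none. This is computable by connectivity tests.

If $\chi$ vanishes on $x_0,\dots,x_i$, then $\mathrm{next}(x_i,\chi)\ge x_{i+1}$. Equality holds if, in addition, $\chi=1$ on some path from $x_{i+1}$ to $v$ that avoids $x_0,\dots,x_i$. Such a path extends $x_0\dots x_i$, so fewer than $d$ values of $\chi$ are prescribed. Hence
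$$x_{i+1}=\min\{\mathrm{next}(x_i,\chi):\chi(x_0)=\dots=\chi(x_i)=0\}.$$

Store only colourings $\chi_1,\dots,\chi_i$ with $x_j=\mathrm{next}(x_{j-1},\chi_j)$. From them we can regenerate $x_0,\dots,x_i$ one at a time, reusing the same workspace. We can therefore test each candidate $\chi$, find the minimum above, and store a minimizer as $\chi_{i+1}$.

The stored colourings take $f(d)+O(d\log\log n)$ bits. Finally, $d\log\log n\le d^2+(\log\log n)^2=d^2+O(\log n)$. ∎

**Model checking.** Add a marked universal vertex to make the graph connected. It then has no path on $d=2^{k+1}$ vertices, so Lemma 4 applies. Label each node of the resulting tree with its depth, its colours that occur in $\varphi$, and the depths of its adjacent ancestors. Every edge joins a node to an ancestor. So $\varphi$ translates into an MSO sentence about the labelled tree, of quantifier rank $r$, say.

Traverse the tree by parent, first-child and next-sibling moves, storing only the current node. For each of its at most $d$ ancestors, keep the rank-$r$ MSO type of the part of that ancestor's subtree processed so far. When one rooted tree is attached below the root of another, the type of the result is computable from the two types, by the Feferman–Vaught theorem [10]. The stored types take space independent of $n$, and the final type decides $\varphi$.

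**LONGSHORT.** First test for a long path, as in [3]. Use an $(\ell+1)$-universal family of colourings with colours $0,\dots,\ell$. A path of length $\ell$ starts at $s$ if and only if, for some member with $\chi(s)=0$, a vertex of colour $\ell$ is reachable from $s$ along edges whose end colours differ by one.

If there is no such path, the component of $s$ has no path of length $2\ell$. Otherwise we could walk from $s$ to that path and follow its longer half. The component therefore has treedepth at most $2\ell$. Apply model checking to the sentence asserting an $s$–$t$ path of length exactly $k$. ∎

## 4. The algorithm for bounded fold depth

**Proposition 5.** If $\mathcal A$ is decidable and has fold depth at most $d$, then $p\text{-EMB}(\mathcal A)$ is in para-L.

*Proof.* Compute the $d$ rounds from $\mathbf A$ by brute force. Loop over an $|A|$-universal family of colourings $\chi:B\to A$.

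For each $\chi$, follow the rounds recursively. Suppose the next vertex deleted from the current component $C$ is $v$. Try every image of $v$ in $\chi^{-1}(v)$, check that the images on the recursion stack form a partial homomorphism, and process the components of $C-v$ one after another. The stack holds at most $d$ images, and $d$ is a constant.

At the bottom we have a path $C=t_0\dots t_L$ of defect at most $d$, together with images of its at most $d$ neighbours. We give a test with two properties.

- It accepts if these images extend to an embedding $h$ of $C$ with $\chi h=\mathrm{id}$.
- If it accepts, they extend to an embedding of $C$ into $\chi^{-1}(C)$.

This suffices. Every embedding of $\mathbf A$ satisfies $\chi h=\mathrm{id}$ for some $\chi$. Conversely, different components use disjoint colours, and every tuple of $\mathbf A$ is checked on some branch of the recursion.

The case $L=0$ is trivial. Otherwise, all edge types of $C$ are subsets of one set of formulas, whose size is at most a constant $\sigma$. From left to right, the types of right-free edges decrease and the types of left-free edges increase.

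If a right-free edge precedes a left-free edge, they have the same type, so both are right-free. Hence the edges that are only left-free precede all right-free edges. We can therefore cut $C$ into at most $2d+2\sigma+2$ *blocks* of three kinds:

- single edges that are neither left-free nor right-free;
- *right blocks*, consisting of right-free edges of one type;
- *left blocks*, consisting of left-free edges of one type.

All left blocks precede all right blocks.

Try all images $b_i\in\chi^{-1}(t_i)$ for the constantly many block endpoints. For a block $t_i\dots t_j$ of type $\theta$, form a bipartite graph on
$$\{b_i,b_j\}\cup\chi^{-1}\{t_{i+1},\dots,t_{j-1}\}.$$
Join $x$, whose colour has even index, to $y$, whose colour has odd index, if $(x,y)$ satisfies $\theta$ in $\mathbf B$. Parameters are interpreted by their images. Call the block *exact* if this graph has a $b_i$–$b_j$ path of length $j-i$.

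Accept if, for some choice of the $b_i$, every block satisfies one of the following:

- it is exact;
- it is a right block, and its graph has a path of length $L+1$ from $b_i$;
- it is a left block, and its graph has a path of length $L+1$ from $b_j$.

Each block needs one adjacency test or one LONGSHORT query. By Theorem 3 the space bound holds. The first required property is clear.

For the second, take the last inexact left block and the first inexact right block, where they exist. Map all blocks between them along exact paths. Map the entire suffix of $C$ that starts with that right block along the block's long path. This preserves relations, because all later types are contained in the type of the block. Treat the prefix symmetrically. The block graphs share only common endpoints, so the resulting map is injective. ∎

## 5. Hardness for rooted trees

**Proposition 6.** Let $\mathcal A$ be a decidable class of rooted tree structures. If it is not comb-free, then $p\text{-EMB}(\mathcal A)$ is PATH-hard. If it has unbounded pathwidth, then $p\text{-EMB}(\mathcal A)$ is TREE-hard.

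Write $G_v$ for the subtree at $v$, and $G_v^\delta$ for its part of depth at most $\delta$, with depth measured in $G$. In this section, isomorphisms are isomorphisms of rooted trees and ignore the relations.

### Placements

Consider an injection $x\mapsto m_x$ from a rooted tree $S$ to the non-root vertices of $G$ that preserves and reflects ancestry. Call the $m_x$ *connectors*. A vertex $v$ is *live* if $G_v$ contains a connector. In that case, let $\delta(v)$ be three plus the greatest depth of a connector in $G_v$.

The injection is a *placement* if it satisfies two conditions.

**(P1)** Every connector $m$ has a grandchild $z$ with at least two children such that all other connectors in $G_m$ are proper descendants of $z$.

**(P2)** No vertex has three live children. If $v,v'$ are live siblings, then neither is a connector, and one of the following holds:

- (a) for some $\delta$, the trees $G_v^\delta$ and $G_{v'}^\delta$ contain no connector and are not isomorphic;
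- (b) $G_v^\delta\cong G_{v'}^\delta$ for $\delta=\max(\delta(v),\delta(v'))$.

**Paths can be placed.** If $\mathcal A$ is not comb-free, its root paths contain unboundedly many vertices with at least two children. Choose many of them on one root path, at depth at least three and at mutual distance at least three. Their grandparents form a placement of a path.

**Binary trees can be placed.** For a rooted tree $T$, let $r(T)$ be the greatest height of a complete binary tree that has a downward subdivision in $T$. Removing a root-to-leaf path that always follows a child maximizing $r$ leaves subtrees with smaller $r$. So the pathwidth is at most $r+1$, and unbounded pathwidth implies unbounded $r$.

Let $R_0=4$ and $R_{k+1}=2R_k+4$. We show that $r(T)\ge R_k$ allows a placement of the complete binary tree of height $k$.

Take a node $z$ on level three of the subdivision, and make its grandparent in $T$ the top connector. This settles height zero. For height $k+1$, the vertex $z$ has children $v,v'$ with $r(T_v),r(T_{v'})\ge2R_k$. Let $\delta\le\infty$ be greatest with $T_v^\delta\cong T_{v'}^\delta$.

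- If $r(T_v^\delta)\ge R_k$, recurse in the two truncations. By (P1), $\delta(v),\delta(v')\le\delta$. Hence both placements remain valid in $T$, and (b) holds for $v,v'$.
- Otherwise, in a subdivision of height $2R_k$ in $T_v$, some node on level $R_k$ has depth greater than $\delta$. Recurse in its subtree, and do the same in $T_{v'}$. The new connectors have depth greater than $\delta+1$, so (a) holds with $\delta+1$.

### The reduction

Take an $S$-system and a placement of $S$. Give the root of $S$ a dummy parent $o$, with a singleton $D_o$ and the full relation. The *owner* of a non-connector $v$ is the node $x$ for which $m_x$ is the nearest connector above $v$. If there is none, the owner is $o$.

The graph $H$ has the following vertices:

- $(v,a)$, for each non-connector $v$ with owner $x$ and each $a\in D_x$;
- $(m_x,a,b)$, for each $(a,b)\in E_x$.

Join $(u,a)$ to $(v,a)$ when $u,v$ are adjacent non-connectors. Join $(m_x,a,b)$ to $(u,a)$ for the parent $u$ of $m_x$, and to $(v,b)$ for every child $v$ of $m_x$. Let $\pi$ be the first coordinate, and output the lift.

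A solution clearly gives an embedding. Conversely, every embedding maps the root over the root. The following claim, applied to the root, therefore completes the proof of Proposition 6.

**Claim.** Let $v$ be live and not a child of a connector. Let $h:G_v^{\delta(v)}\to H$ be an injective homomorphism that maps $v$ over $v$, and the children of $v$ over children of $v$. Then the values in $h(v)$ extend to values satisfying every $E_x$ with $m_x\in G_v$.

*Proof.* We use induction from the bottom up. Put $\phi=\pi h$. If $v$ is not a connector, let $F$ be its set of children. If $v$ is a connector, let $F$ be the set of its grandchildren that have at least two children. In both cases, every connector strictly below $v$ lies in the subtree of a member of $F$.

We first show $\phi(F)\subseteq F$. Only the connector case needs proof. Let $h(v)=(v,a,b)$. The children of $v$ occupy all the vertices $(y,b)$ with $y$ a child of $v$. Any other vertex $(v,a',b)$ has just one further neighbour, so it cannot be the image of a member of $F$. Thus members of $F$ map over grandchildren of $v$. A grandchild outside $F$ is not live, so its copies have degree at most two. This proves the inclusion.

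The map $\phi$ is injective on $F$, except that several members may map to a connector. Such a connector is the only live member of $F$, by (P2).

Suppose $w\in F$ and $\phi(w)$ is not live. Below $h(w)$, the graph $H$ is a plain copy of $G_{\phi(w)}$. This copy is attached to the rest of $H$ only through the image of the parent of $w$. So $\phi$ embeds $G_w^{\delta(v)}$ into $G_{\phi(w)}^{\delta(v)}$ as a rooted tree.

Now start at a live $w\in F$ and iterate $\phi$ until it next reaches a live vertex $w'$. This happens because non-live members have at most one preimage in $F$. Composing the rooted embeddings along the way with $h$ gives an injective homomorphism
$$h_w:G_w^{\delta(v)}\to H-h(v).$$
It maps $w$ over $w'$, with values consistent with $h(v)$. It maps the children of $w$ over children of $w'$.

If $w'=w$ for every live $w\in F$, apply induction. Otherwise $F$ has two live members, neither a connector, and $\phi$ permutes $F$. Hence $w\mapsto w'$ swaps them.

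In case (a), $h_w$ and $h_{w'}$ give rooted embeddings in both directions between two non-isomorphic finite trees, which is impossible. In case (b), precompose them with the isomorphism or its inverse and apply induction. The two resulting solutions share only the value in $h(v)$, so they combine. ∎

## 6. Hardness for comb-free classes

**Proposition 7.** If $\mathcal A$ is decidable, comb-free and of unbounded fold depth, then $p\text{-EMB}(\mathcal A)$ is PATH-hard.

Here there is no root from which to argue inductively. The periodic points of the endomorphism $\pi h$ will take its place.

### 6.1 Structure

The following lemma is known [11]. We include a short proof.

**Lemma 8.** If $G$ excludes the $t$-comb as a minor, then some $O(t^3)$ rounds leave only paths.

*Proof.* Let $Q$ be a path, and consider a matching of edges that meet $Q$ but are not edges of $Q$. If $t$ of them leave $Q$, we have a comb. Among $t^2$ chords, either $t$ span disjoint intervals of $Q$, or $t$ span a common edge. In the first case, reroute $Q$ along the chords and use the skipped parts as teeth. In the second, use the part of $Q$ before the common edge as the spine. So all these edges have a vertex cover of size $O(t^2)$.

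Take a depth-first search tree of each component. Let $Q$ run from its root to the first node that does not have exactly one child. Delete the cover. The rest of $Q$ splits into path components, and we recurse in the subtrees below $Q$. A root path has fewer than $t$ nodes with two or more children, so the recursion has depth at most $t$. ∎

Fix a constant $c$ and, for each $\mathbf A\in\mathcal A$, a computable choice of $c$ such rounds. Call the remaining paths *pieces*. Each piece $P$ has $|N(P)|\le c$. Each path of $G$ contains fewer than $2^c$ deleted vertices. Also, $G$ has pathwidth at most $c+1$.

Put $M=c+2$. For $g\ge3$, let $X_g$ be the set of vertices $x$ that lie on $M$ cycles of length at most $g$ which pairwise meet only in $x$. Vertices of pieces have degree at most $c+2<2M$, so $X_g$ consists of deleted vertices.

A *fork* is a vertex of degree at least three in $G-X_g$. A *thread* is a maximal path or cycle $t_0\dots t_L$ in $G-X_g$ whose inner vertices have degree two there. For a cycle, $t_0=t_L$. Thus either each end of a thread is a leaf or a fork of $G-X_g$, or the thread is a cycle component.

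Take the types of thread edges over $X_g$. An edge is *loose* if it is right-free and $t_L$ is a leaf, or it is left-free and $t_0$ is a leaf. Otherwise it is *tight*.

Proposition 7 follows from Lemmas 9 and 10.

**Lemma 9.** Suppose that for every $g$ there is a bound $c_g$ on the number of tight edges per thread. Then $\mathcal A$ has bounded fold depth.

*Proof.* Let $g_0=3$ and $g_{i+1}=\max(g_i,\ c\,c_{g_i}+2)$. For each piece $P$ there is an $i\le c$ with
$$N(P)\cap X_{g_i}=N(P)\cap X_{g_{i+1}}.$$

Consider the inner vertices of $P$ that are forks of $G-X_{g_i}$. Each has a neighbour in $N(P)\setminus X_{g_i}$. Consecutive ones are joined by a thread of tight edges, so they are at most $c_{g_i}$ apart on $P$.

Among any $c+1$ consecutive ones, two share such a neighbour $z$. This gives a cycle of length at most $g_{i+1}$, formed by $z$ and a subpath of $P$. With $cM$ disjoint groups of this kind, some $z$ would lie in $X_{g_{i+1}}$, a contradiction. Hence, for $g=g_c$ and $X=X_g\supseteq X_{g_i}$, every piece contains boundedly many forks of $G-X$.

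Let $Y$ consist of:

- $X$ and the forks of $G-X$;
- the vertices with more than $c$ neighbours in $X$;
- one deleted vertex from each cycle component of $G-X$.

Every member of $Y$ is a fork or a deleted vertex. So every path of $G$ contains boundedly many vertices of $Y$.

Each component $C$ of $G-Y$ is an induced path whose vertices have degree at most $c+2$ in $G$. Thus $|N(C)|$ is bounded, since otherwise we could greedily find a large comb with spine $C$.

If $C$ has an edge, it lies in a thread. Suppose an edge $e$ of $C$ is loose, say towards the right. Every later vertex of the thread has its $X$-neighbours among those of one end of $e$, so it is not in $Y$. Thus $C$ extends to the leaf, and the later edges have the same types over $A\setminus C$ as over $X$. So $e$ is right-free in $C$. It follows that $C$ has defect at most $c_g$.

Contract every such $C$ to a vertex. The resulting graph has no long path, so boundedly many rounds delete all of it. Simulate these rounds in $G$, deleting the remaining vertices of $N(C)$ whenever the vertex $C$ would be deleted. This deletes exactly $Y$ in boundedly many rounds. ∎

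**Lemma 10.** If for some $g$ the number of tight edges per thread is unbounded, then $p\text{-EMB}(\mathcal A)$ is PATH-hard.

The rest of this section proves Lemma 10. Fix $g$, and write $X=X_g$ and $G'=G-X$.

### 6.2 The reduction

*Mark* all deleted vertices. For every piece $P$, distinct $z,z'\in N(P)$ and $2\le j\le g$, take a maximal family of internally disjoint $z$–$z'$ paths of length $j$ with interior in $P$. If the family has at most $Mg$ members, mark their inner vertices too. Each thread contains boundedly many marked vertices.

A *clean segment* is a subpath of the interior of a thread with no marked vertex. It lies in one piece $P$. Its edge types are subsets of one set of formulas, whose size is at most a constant $\sigma$. By maximality of the families:

**(C)** If a path of length at most $g$ has its ends in $N(P)$ and a nonempty interior in the clean segment, then $G$ has more than $Mg$ internally disjoint paths with the same ends and length.

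We reduce from path systems with sets $D_0,\dots,D_\ell$. We may assume that $D_0$ and $D_\ell$ are singletons. Choose a thread $T=t_0\dots t_L$ and positions
$$b_0=a_0<b_1\le a_1<b_2\le\dots\le a_{\ell-1}<b_\ell=a_\ell,\qquad b_{i+1}-a_i>g.$$
Put $W=\{t_{a_0},\dots,t_{a_\ell}\}$ and $w=a_\ell-a_0$. We require a clean segment $U$ that extends at least $g$ steps beyond $W$ on each side, and one of three configurations.

**(I)** $\theta_{a_i-1}\not\subseteq\theta_{a_i}$ for all $i<\ell$, and $\theta_{b_i}\not\subseteq\theta_{b_i-1}$ for all $i>0$.

In the other two configurations, $a_i=b_i=a_0+iq$ for some $q>g$, we have $a_0\not\equiv0$ and $a_0\not\equiv L\pmod q$, and $U$ extends at least $3w$ steps beyond $W$ on each side. In addition:

**(II)** $T$ has a leaf end, and all edges of $U$ are tight and have the same type.

**(III)** $T$ has no leaf end, $q\nmid L$, and $U$ lies between positions $0.4L$ and $0.6L$.

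**A configuration exists for every $\ell$.** Suppose first that clean segments contain unboundedly many changes of type. Any $\sigma+1$ consecutive changes include a non-inclusion in each direction. This gives (I).

Otherwise, each thread consists of boundedly many clean segments of constant type and boundedly many other edges. Within such a segment, the edges are all tight or all loose. If threads with a leaf end have unboundedly many tight edges, we get (II) with $q=g+1$.

In the remaining case, there are arbitrarily long threads with no leaf end. The middle fifth of such a thread contains a clean segment of length $\Omega(L)$. The numbers $\lceil\sqrt L\rceil$ and $\lceil\sqrt L\rceil+1$ are coprime and their product exceeds $L$. So one of them does not divide $L$. Taking it as $q$ gives (III) for large $L$.

**The host.** Obtain $H$ from $G$ by replacing $W$ as follows.

- Each element of $D_i$ receives its own copy of the path $t_{b_i}\dots t_{a_i}$.
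- Each pair in $E_{i+1}$ receives its own copy of $t_{a_i+1}\dots t_{b_{i+1}-1}$, which links the copies belonging to its two entries.
- Every copy of a vertex keeps the neighbours that the original has outside $W$.

Let $\pi$ send copies to originals, and output the lift. We identify $t_{a_0}$ and $t_{a_\ell}$ with their unique copies. The graph $H'=H-X$ has the following property.

**(T)** If a vertex $y$ has two neighbours in $H'$ with the same projection, then either $y$ lies over some $t_{a_i}$ with $i<\ell$ and they lie over $t_{a_i+1}$, or $y$ lies over some $t_{b_i}$ with $i>0$ and they lie over $t_{b_i-1}$.

Solutions of the system correspond to paths of $H$ that project bijectively onto the path $W$. So a solution gives an embedding.

For the converse, suppose that $h$ is an embedding and the system has no solution. Put $\phi=\pi h$. Every vertex outside $W$ has at most one $\phi$-preimage. We derive a contradiction in four steps.

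### 6.3 Soundness

**Step 1: $\phi$ permutes $X$.** Let $P$ be the piece containing $U$, and let $Z=N(P)\cap X$. Every $y\in h(X)$ lies on $M$ cycles of $H$ of length at most $g$ that pairwise meet only in $y$.

The part of $H$ over $U$ has no cycle of length at most $g$, and $U$ extends $g$ steps beyond $W$. Consider a maximal subpath over $U$ of one of our cycles. If it meets $\pi^{-1}(W)$, it is therefore flanked on both sides by vertices of $Z$. Since $M>|Z|$, the vertex $y$ is not over $W$. It is not in $U\setminus W$ either, where degrees are less than $2M$.

If $y\in Z$, then $y\in X$. Otherwise the two flanking vertices of each such subpath are distinct, because the cycle also contains $y$. Projection gives a path between them that is no longer and has its interior in $U$. By (C), we can replace these subpaths one at a time by paths of $G$ whose interiors avoid the at most $Mg$ vertices in use. This gives $M$ cycles of $G$ witnessing $y\in X$.

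So $\phi(X)\subseteq X$. As $X$ avoids $W$, the map $\phi$ permutes $X$ and $\phi^{-1}(X)=X$. In particular, $h$ maps $G'$ into $H'$.

**Step 2: periodic points.** Let $\rho$ be an idempotent power of $\phi$, and let $I$ be its image. Then $I$ is the set of periodic points, $\rho$ fixes $I\supseteq X$ pointwise, and $\phi$ restricts to an automorphism of $G[I]$.

We have $W\not\subseteq I$. Otherwise $h$ would map the preimage in $I$ of the path $W$ to a solution. We also have $W\cap I\ne\emptyset$. Indeed, some vertex outside $I$ maps into $I$, and its image has two preimages.

Choose adjacent $u\in W\cap I$ and $v\in W\setminus I$. Call a vertex of $I\setminus X$ a *tip* if it has exactly one neighbour in $I\setminus X$. Since $\rho(v)$ is adjacent to $u$, the vertex $u$ is a tip. So are all its $\phi$-iterates.

Let $j$ be least with $\phi^j(v)\in I$. The tip $\phi^{j-1}(u)$ has two neighbours in $G'$ with the same $\phi$-image: $\phi^{j-1}(v)$ and its periodic neighbour. By (T), the tip $\phi^j(u)$ is either $t_{a_i}$ with periodic neighbour $t_{a_i+1}$, or $t_{b_i}$ with periodic neighbour $t_{b_i-1}$.

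The endomorphism $\rho$ fixes $X$ and this tip. It sends both thread neighbours of the tip to the periodic one. Hence $\theta_{a_i-1}\subseteq\theta_{a_i}$ or $\theta_{b_i}\subseteq\theta_{b_i-1}$, respectively. This rules out (I).

From now on assume (II) or (III). Call the vertices over the $t_{a_i}$ *nodes*. All other vertices over the interior of $T$ have degree two in $H'$. Moreover:

**(D)** A path between nodes, or a cycle, that stays over the interior of $T$ has length divisible by $q$.

Suppose $T$ is a cycle component. The graph $H'$ has at least as many $L$-cycles as $G'$, so some $L$-cycle lies over $T$. By (D) and $q\nmid L$, it uses all of $T\setminus W$. It therefore crosses from $t_{a_0}$ to $t_{a_\ell}$ in exactly $w$ steps, which gives a solution. So each end of $T$ is a leaf or a fork.

**Step 3: localization.** Let $X^*\supseteq X$ be the set of vertices $x$ with $\phi^j(x)\notin W$ for all $j\ge0$. As before, $\phi$ permutes $X^*$ and $\phi^{-1}(X^*)=X^*$. Let $K$ be the component of $G-X^*$ containing $W$.

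Since $K$ meets $I$, there is a least $p\ge1$ with $\phi^p(K)\subseteq K$. The intermediate images of $K$ lie in other components and so avoid $W$. Hence $h'=h\phi^{p-1}$ is an injective homomorphism from $K$ to the part of $H'$ over $K$. Put $\psi=\pi h'$.

The set $J=I\cap K=\rho(K)$ is connected, and $\psi$ restricts to an automorphism of $G[J]$. Every vertex of $J$ has a $\psi$-iterate in $W$, so $G[J]$ has maximum degree at most two. It is not a cycle, since it would then contain $W$.

Thus $G[J]$ is a path, on which $\psi$ is the identity or the reflection. Consequently $|J|\le2|W|$. It follows that $J=\{t_i,\dots,t_j\}$ for some $i<j$, and that $J$ lies in $U$, at least three steps from its ends.

The *left arm* is $t_i\dots t_0$ and the *right arm* is $t_j\dots t_L$. Call an arm *open* if its second vertex lies in $K$, or equivalently is not periodic. At least one arm is open, because $W\subseteq K$ and $W\not\subseteq J$.

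If $x\in K$ has a neighbour $x'\in X^*\setminus X$, then $x'$ is adjacent to $\rho(x)\in J$. So $x'\in\{t_{i-1},t_{j+1}\}$. Hence $K$ contains every open arm, together with all $G'$-neighbours of its far end.

An open arm cannot end in a leaf. If it did, we would be in (II). The map $\rho$ sends the arm into $J$ and preserves the parity of positions. All types on the arm would then be contained in the common type of $U$, making the edges of $U$ loose.

So every open arm ends in a fork, and $h'$ maps that fork to a vertex of degree at least three in $H'$.

**Step 4: divisibility.** Suppose first that $\psi$ is the identity on $J$. Take a shortest open arm, by symmetry the right one. Since $t_{j+1}$ is not periodic,
$$\psi(t_{j+1})=t_{j-1}=\psi(t_{j-1}).$$
By (T), $h'(t_j)$ is a node, so $j\equiv a_0\pmod q$.

The image of the arm starts leftwards, so it is too short to reach position $L$. It cannot reach position $0$ either. If the left arm is open, this is because $L-j\le i<j$. If it is not open, this is because $t_{i-1}\notin K$.

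So the image stays over the interior of $T$ and ends at a node. By (D), $q\mid L-j$. This contradicts $a_0\not\equiv L\pmod q$.

Now suppose that $\psi$ reflects $J$. The automorphism $\phi^p$ of $G[I\setminus X]$ swaps $t_i$ and $t_j$, so both are tips. Both arms are therefore open and end in forks, and we are in (III).

The image of the right arm starts over $t_i$. It can leave the interior of $T$ only at position $0$, and only if $L-j\ge i$. The image of the left arm starts over $t_j$. It can leave only at position $L$, and only if $i\ge L-j$.

At least one of the two images takes its first step into $J$, since otherwise $\psi$ would swap the non-periodic vertices $t_{i-1}$ and $t_{j+1}$. For that image the required inequality is strict. Hence one image stays over the interior of $T$, by symmetry that of the right arm. Then $h'(t_L)$ is a node.

If the other image also stays over the interior, (D) gives $q\mid L$, contrary to (III). So $h'(T)$, traversed from $h'(t_L)$, consists of three parts:

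1. a path to $t_{a_\ell}$ whose length is divisible by $q$;
2. the $L-a_\ell$ edges from $t_{a_\ell}$ to $t_L$;
3. a final path $Q$ of length $\lambda\le i-(L-j)\le0.2L$.

The total length is $L$, so $\lambda\equiv a_\ell\not\equiv0\pmod q$.

The path $Q$ is too short to reach $\pi^{-1}(W)$. It is therefore a path of $K$ from $t_L$ to a vertex of degree at least three in $K$. Its image $h'(Q)$ starts at a node and is too short to leave the interior of $T$. So it ends at a node, and (D) gives $q\mid\lambda$. This contradiction proves Lemma 10. ∎

## 7. Proofs of Theorems 1 and 2

**Theorem 1.** Part 1 is Proposition 5. Membership in parts 2 and 3 is from [1].

For hardness in part 2, apply Proposition 7 if the class is comb-free, and Proposition 6 otherwise. In part 3 the class is not comb-free, by Lemma 8. It therefore consists of rooted trees, and Proposition 6 applies. ∎

**Theorem 2.** Bounded defect implies bounded fold depth, so Proposition 5 applies. In a path structure, $X_g$ is empty and the only thread is the whole path. Its number of tight edges is the defect. So unbounded defect gives PATH-completeness by Lemma 10 and [1].

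Now let $t_0$ be the root, and let $\Delta$ be the defect. In our notation, the unfoldability degree of [2] is $\sum_i d_i$, where $d_i\le i$ is greatest such that $\theta_i$ is contained in none of $\theta_{i-1},\dots,\theta_{i-d_i}$.

Because of the root, only the first edge is left-free. So at most $\Delta+1$ edges fail to be right-free. The $d_i$ edges preceding edge $i$ are among them. Hence every $d_i$ is at most $\Delta+1$, and at most $\Delta+1$ of the $d_i$ are nonzero.

Conversely, suppose edge $j$ is not right-free, and let $i>j$ be least with $\theta_i\not\subseteq\theta_j$. All types in between are contained in $\theta_j$, so $j$ is among the $d_i$ edges preceding $i$. Therefore
$$\Delta\le\sum_i d_i\le(\Delta+1)^2.\qquad∎$$

These results do not classify all classes of bounded treewidth. In particular, unrooted trees with arbitrarily large comb minors are not covered.
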